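\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}{Claim}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fO}{\mathfrak{O}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\FOQ}{\mathrm{FOQ}}
\newcommand{\FOMOD}{\mathrm{FO{+}MOD}}
\newcommand{\size}[1]{\|#1\|}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\hanf}{\leftrightarrows}
\newcommand{\walk}[1]{\xrightarrow{#1}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\ar}{\operatorname{ar}}
\newcommand{\same}{\mathit{same}}
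\newcommand{\before}{\mathit{before}}
\newcommand{\clash}{\mathit{clash}}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Tight bounds for preservation theorems]{Tight bounds for preservation theorems\\ on bounded degree structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{first-order logic, counting quantifiers, structures of bounded degree, Hanf locality, \L{}o\'s-Tarski theorem, homomorphism preservation, succinctness}

\begin{abstract}
We determine the cost of the \L{}o\'s-Tarski theorem and of the homomorphism preservation theorem on the class $\fC_d$ of finite structures of degree at most $d$. For $d\geq 3$, a first-order sentence preserved under extensions on $\fC_d$ can be translated into a $\fC_d$-equivalent existential sentence in 4-fold exponential time, and a 4-fold exponential blow-up occurs already on forests of degree 3. A sentence preserved under homomorphisms can be translated into an existential-positive one in 3-fold exponential time, which is optimal as well. For $d=2$, the cost of both translations is 2-fold exponential. Each of the upper bounds saves one exponential over those of Harwath, Heimberg, and Schweikardt, and both gaps left open by these authors are closed.

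The algorithms handle modulo counting quantifiers, with bounds independent of the modulus. We also show that both preservation theorems hold on $\fC_d$ for all Hanf-local properties, and thus for first-order logic with arbitrary unary counting quantifiers.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{preservation theorem} says that a semantic closure property of a sentence can always be made visible in its syntax. On the class of all structures, the first-order sentences preserved under extensions are, up to equivalence, the existential ones (the \emph{\L{}o\'s-Tarski theorem}), and those preserved under homomorphisms are the existential-positive ones (the \emph{homomorphism preservation theorem}). On finite structures the first theorem fails, whereas the second remains true \cite{Ros08}. Both hold on each class of finite structures of bounded degree that is closed under induced substructures and disjoint unions \cite{ADK06,ADG08}. For further classes, see \cite{Lop22,DE24}.

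It is natural to ask how expensive the translation into the syntactic fragment is. Dawar, Grohe, Kreutzer, and Schweikardt \cite{DGKS07} showed that the blow-up in the \L{}o\'s-Tarski theorem is non-elementary in general, but at most 5-fold exponential on acyclic structures of bounded degree. Harwath, Heimberg, and Schweikardt \cite{HHS15} treated all bounded degree classes with the two closure properties, and allowed modulo counting quantifiers in the input. Their algorithms need 5-fold exponential time for extensions and 4-fold exponential time for homomorphisms, while their lower bounds are 3-fold exponential in both cases. They asked for these gaps to be closed, and they asked which other generalised quantifiers can be handled. Heimberg \cite{Hei} extended the algorithms to ultimately periodic counting quantifiers, again with non-matching lower bounds. We are not aware of any later improvement of the bounds. Here we close both gaps and treat all unary counting quantifiers.

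Our first main result (Theorem~\ref{thm:ep}) is a \emph{4-fold exponential} algorithm for the \L{}o\'s-Tarski theorem, on the same classes as in \cite{HHS15}. It accepts all ultimately periodic counting quantifiers, and its time bound does not depend on their periods. It rests on a 4-fold exponential bound for the size of minimal models (Theorem~\ref{thm:minimal}).

Our second main result (Theorem~\ref{thm:hp}) is a \emph{3-fold exponential} algorithm for the homomorphism preservation theorem. As in \cite{HHS15}, the class has to be decidable in 1-fold exponential time. The input may contain arbitrary unary counting quantifiers.

Our third main result (Theorem~\ref{thm:ep-lower}) is a \emph{4-fold exponential lower bound} for the \L{}o\'s-Tarski theorem. It holds on forests of degree 3, so it also settles the acyclic case of \cite{DGKS07}. Thus, on bounded degree structures, extensions are one exponential more expensive than homomorphisms. Theorem~\ref{thm:hp-lower} matches our remaining upper bounds. It also shows that the 4-fold exponential bound of \cite{HHS15} for homomorphisms cannot be improved as long as the output is, as it is there, a union of conjunctive queries.

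Finally, the method behind the upper bounds needs nothing but Hanf locality. It shows that both preservation theorems hold for \emph{every} Hanf-local property on the classes considered (Theorem~\ref{thm:local}).

Two ideas from other contexts enter the proofs. Kreutzer and Schweikardt \cite{KS14} related Hanf equivalence to the numbers of small induced subgraphs. We use this connection to replace the iterative construction of \cite{HHS15} by the solution of a triangular system of linear equations. Gottlob and Schwentick \cite{GS12} (see also \cite{GKK14}) obtained short positive query rewritings by guessing truth values, which are represented by two distinct constants. We adapt this to a setting without constants, in which no two elements can be forced to be distinct.

Section~\ref{sec:prelim} introduces notation. The upper bounds are proved in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}. Section~\ref{sec:conclusion} concludes.

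\section{Preliminaries}\label{sec:prelim}

Let $\NN=\{0,1,2,\ldots\}$ and $[m,n]=\{i\in\NN: m\leq i\leq n\}$. Put $T(1,n):=2^n$ and $T(k{+}1,n):=2^{T(k,n)}$. A function is \emph{at most $k$-fold exponential} if it is bounded by $T(k,n^{O(1)})$. Our notation mostly follows \cite{HHS15}.

\subsection{Structures and formulas}

Throughout, $\sigma$ is a non-empty finite set of relation symbols of positive arity, and $\size{\sigma}$ is the sum of the arities. Structures $\A,\B,\ldots$ have finite non-empty universes $A,B,\ldots$; the empty structure is allowed only as a summand of a disjoint union. Classes of structures are closed under isomorphism. We write $\A[X]$ for the substructure induced by $X\subseteq A$, and we call $\A$ an \emph{extension} of $\A[X]$. A \emph{copy} of $\cH$ in $\A$ is a set $X\subseteq A$ with $\A[X]\cong\cH$. The number of these copies is $\#(\cH,\A)$. If it is positive, then $\cH$ \emph{embeds} into $\A$.

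A \emph{unary counting quantifier} is a set $Q\subseteq\NN$. The formula $Qy\,\psi$ holds if the number of elements $y$ satisfying $\psi$ lies in $Q$. By $\FOQ(\sigma)$ we denote the extension of first-order logic $\FO(\sigma)$ by all these quantifiers. We regard $\exists$ as the quantifier $\NN\setminus\{0\}$ and $\forall$ as $\neg\exists\neg$. The logic $\FOMOD_m$ of \cite{HHS15} uses $\exists$ and the quantifier $m\NN$. The size $\size{\phi}$ of a formula is its length, and its quantifier rank counts the nesting of quantifiers of all kinds. Sentences have quantifier rank at least $1$.

A quantifier $Q$ has \emph{offset} $n_0\geq1$ and \emph{period} $m\geq1$ if $n\in Q\Leftrightarrow n+m\in Q$ for all $n\geq n_0$. Such quantifiers are called \emph{ultimately periodic}. A formula \emph{has offset $n_0$} if each of its quantifiers has offset $n_0$ and some period. Its quantifiers then have a common period. All formulas of $\FO$ and of $\FOMOD_m$ have offset $1$.

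Our algorithms access the quantifiers of the input through questions ``$n\in Q$?'', for numbers $n$ bounded by the running time. We count these questions as single steps. If they can be answered in time polynomial in $n$, as for $\exists$ and $m\NN$, the stated bounds hold without this convention.

An \emph{existential} sentence is an $\FO$-sentence $\exists x_1\cdots\exists x_n\,\theta$ with quantifier-free $\theta$. It is \emph{existential-positive} if $\theta$ is built from relational atoms and equalities by $\wedge$ and $\vee$. As in \cite{HHS15}, the sentence \textit{false} also counts as existential-positive. If $\theta$ is a conjunction of atoms, we speak of a \emph{conjunctive query}. A \emph{union of conjunctive queries} is a disjunction of such sentences.

A \emph{homomorphism} from $\A$ to $\B$ is a map from $A$ to $B$ that sends each relation $R^{\A}$ into $R^{\B}$. A subclass $\fP$ of a class $\fC$ is \emph{preserved under extensions (homomorphisms) on $\fC$} if it contains every $\B\in\fC$ into which some $\A\in\fP$ embeds (has a homomorphism). For a sentence, these terms refer to the class of its models in $\fC$. A member of $\fP$ is \emph{minimal} if none of its proper induced substructures lies in $\fP$. The minimal members of the class of models of $\phi$ in $\fC$ are the \emph{$\fC$-minimal models} of $\phi$. Two sentences are \emph{$\fC$-equivalent} if they have the same models in $\fC$.

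\subsection{Gaifman graph and Hanf locality}

Two distinct elements are adjacent in the \emph{Gaifman graph} of $\A$ if they occur together in a tuple of a relation. Distance, degree, connectedness, and being a forest refer to this graph. For $W\subseteq A$, the set $N_r^{\A}(W)$ consists of the elements at distance at most $r$ from $W$, and $N_r^{\A}(a):=N_r^{\A}(\{a\})$.

An \emph{$r$-sphere} is a pair $\tau=(\cH,c)$ with $H=N_r^{\cH}(c)$. For every $a\in A$, the pair $(\A[N_r^{\A}(a)],a)$ is an $r$-sphere, and $\tau(\A)$ is the set of those $a$ for which it is isomorphic to $\tau$. We write $\A\hanf_r\B$ if $|\tau(\A)|=|\tau(\B)|$ for all $r$-spheres $\tau$. A class $\fP\subseteq\fC$ is \emph{$r$-local on $\fC$} if $\A\in\fP$, $\B\in\fC$, and $\A\hanf_r\B$ imply $\B\in\fP$. It is \emph{Hanf-local on $\fC$} if this holds for some $r\geq1$. We use the following form of Hanf's theorem.

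\begin{thm}[Nurmonen \cite{Nur96}; see also \cite{HLN99} and {\cite[Chapter 8]{Lib04}}]\label{thm:hanf}
If $\A\hanf_{3^q}\B$, then $\A$ and $\B$ satisfy the same $\FOQ(\sigma)$-sentences of quantifier rank at most $q$.
\end{thm}

\subsection{Bounded structures}

Fix a time-constructible, strictly increasing function $\nu\colon\NN\to\NN$ with $\nu(0)\geq1$. Thus $\nu(r)\geq r+1$. A structure $\A$ is \emph{$\nu$-bounded} if $|N_r^{\A}(a)|\leq\nu(r)$ for all $r$ and $a$. For $d\geq2$, the class $\fC_d$ of all $\sigma$-structures of degree at most $d$ is the class of all $\nu_d$-bounded structures, where $\nu_d(r)=1+d\sum_{i<r}(d-1)^i\leq d^{r+1}$. In particular, $\nu_2(r)=2r+1$.

For $r\geq1$ let
\[
  S_\nu(r,\size{\sigma})\ :=\ 2^{\nu(r)^{2\size{\sigma}}}.
\]
This number is at least $\nu(r)$ and at least $2r+1$. It also bounds the number of $\sigma$-structures whose universe is $[1,n]$ for some $n\leq\nu(r)$, since there are at most $\nu(r)\cdot2^{\size{\sigma}\cdot\nu(r)^{\size{\sigma}}}$ of them.

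\subsection{Disjoint unions}

We write $\A\sqcup\B$ for the disjoint union of $\A$ and $\B$, and $k\cdot\A$ for the disjoint union of $k\geq0$ structures isomorphic to $\A$. If $X_1,\ldots,X_k\subseteq A$ have pairwise distance at least $2$, then $\A[X_1\cup\cdots\cup X_k]\cong\A[X_1]\sqcup\cdots\sqcup\A[X_k]$. A non-empty class of $\nu$-bounded $\sigma$-structures is \emph{admissible} if it is closed under induced substructures and disjoint unions.

\section{Preservation theorems}\label{sec:upper}

In this section, $\fC_\nu$ is an admissible class of $\nu$-bounded $\sigma$-structures. The constants in the $O$-notation do not depend on $\sigma$.

\subsection{Summary of the main results}

Table~\ref{tab} compares our running times with those of \cite{HHS15}.

\begin{table}[ht]
\centering
\begin{tabular}{l|cc|cc}
 & \multicolumn{2}{c|}{extensions} & \multicolumn{2}{c}{homomorphisms}\\
 & \cite{HHS15} & here & \cite{HHS15} & here\\ \hline
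exponential $\nu$ (e.g., $\fC_d$ for $d\geq3$) & 5-exp & 4-exp & 4-exp & 3-exp\\
polynomial $\nu$ (e.g., $\fC_2$) & 3-exp & 2-exp & 3-exp & 2-exp
\end{tabular}
\medskip
\caption{Running times for $\FOMOD_m$-sentences. On the classes $\fC_d$, all four new entries are matched by the lower bounds of Section~\ref{sec:lower}.}\label{tab}
\end{table}

\begin{thm}\label{thm:ep}
There is an algorithm with the following properties. Its input is a number $n_0\geq1$ and an $\FOQ(\sigma)$-sentence $\phi$ with offset $n_0$ and quantifier rank $q$. With $s:=S_\nu(3^q,\size{\sigma})$, it runs in time
\[
  \size{\phi}^{O(1)}\cdot\bigl(n_0\cdot\nu(s^2)\bigr)^{O(q)}.
\]
Its output is an existential $\FO(\sigma)$-sentence, which is $\fC_\nu$-equivalent to $\phi$ whenever $\phi$ is preserved under extensions on $\fC_\nu$.
\end{thm}

For $\FOMOD_m$-sentences and $\nu=\nu_d$, the running time is therefore
\[
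  \size{\phi}^{O(1)}\cdot d^{\,2^{d^{O(\size{\sigma}\cdot3^q)}}}\quad\text{if }d\geq3,
  \qquad\text{and}\qquad
  \size{\phi}^{O(1)}\cdot 2^{2^{O(q\cdot\size{\sigma})}}\quad\text{if }d=2,
\]
whatever the value of $m$.

\begin{thm}\label{thm:hp}
Let $\fC_\nu$ be decidable in time $t(n)$, where $t$ is non-decreasing. There is an algorithm with the following properties. Its input is an arbitrary $\FOQ(\sigma)$-sentence $\phi$ of quantifier rank $q$. With $s:=S_\nu(3^q,\size{\sigma})$, it runs in time
\[
  \size{\phi}^{O(1)}\cdot s^{O(q)}\ +\ s\cdot t\bigl(\nu(3^q)^{O(\size{\sigma})}\bigr).
\]
Its output is an existential-positive $\FO(\sigma)$-sentence of size $\size{\phi}^{O(1)}\cdot s^{O(q)}$, which is $\fC_\nu$-equivalent to $\phi$ whenever $\phi$ is preserved under homomorphisms on $\fC_\nu$. Such a sentence exists even if $\fC_\nu$ is undecidable.
\end{thm}

If $\nu$ and $t$ are at most 1-fold exponential, this running time is 3-fold exponential. On $\fC_d$ it is
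\[
  \size{\phi}^{O(1)}\cdot 2^{d^{O(\size{\sigma}\cdot3^q)}}\quad\text{if }d\geq3,
  \qquad\text{and}\qquad
  \size{\phi}^{O(1)}\cdot 2^{2^{O(q\cdot\size{\sigma})}}\quad\text{if }d=2.
\]

The offset cannot be dropped from the bound in Theorem~\ref{thm:ep}: for $Q=\{n:n\geq n_0\}$, the minimal models of $Qx\;x{=}x$ have $n_0$ elements. For the mere existence of an existential sentence, however, no periodicity is needed.

\begin{thm}\label{thm:local}
Let $\fP\subseteq\fC_\nu$ be Hanf-local on $\fC_\nu$. If $\fP$ is preserved under extensions (homomorphisms) on $\fC_\nu$, then $\fP$ is the class of models in $\fC_\nu$ of an existential (existential-positive) $\FO(\sigma)$-sentence.
\end{thm}

By Theorem~\ref{thm:hanf}, this applies to all $\FOQ$-sentences. By the Hanf normal form of Kuske and Schweikardt \cite{KS17}, it also applies to the sentences of their logic $\mathrm{FOCN}(\mathbf{P})$, which can count tuples and compare the results by arbitrary numerical predicates.

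\subsection{Introductory notes on the proofs}

All three theorems rest on one fact (Lemma~\ref{lem:exchange}): any part of a model can be exchanged for a disjoint union of sufficiently many copies of the small connected structures that occur in and around that part.

Let $r\geq1$. An \emph{$r$-piece} is a structure $\cH$ such that $(\cH,c)$ is an $r$-sphere for some $c\in H$. In sets of $r$-pieces we identify isomorphic ones. Since an $r$-piece $\cH$ is connected,
\begin{equation}\label{eq:additive}
  \#(\cH,\A\sqcup\B)\ =\ \#(\cH,\A)+\#(\cH,\B).
\end{equation}
Each copy of an $r$-piece in $\A$ is contained in $N_r^{\A}(a)$ for one of its elements $a$. So any two of its elements have distance at most $2r$, and if $\A$ is $\nu$-bounded, it has at most $\nu(r)$ elements. In particular, at most $S_\nu(r,\size{\sigma})$ different $r$-pieces embed into $\nu$-bounded structures.

The connection expressed by the next lemma is due, for graphs, to Kreutzer and Schweikardt \cite{KS14}. We prove the version that we need.

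\begin{lem}\label{lem:counts}
If $\#(\cH,\A)=\#(\cH,\B)$ for all $r$-pieces $\cH$, then $\A\hanf_r\B$.
\end{lem}

\begin{proof}
For an $r$-sphere $\tau=(\cH,c)$, let $e(\tau,\A)$ be the number of pairs $(X,a)$ with $a\in X\subseteq A$ and $(\A[X],a)\cong\tau$. This is $\#(\cH,\A)$ times the size of the orbit of $c$ under the automorphisms of $\cH$. Hence $e(\tau,\A)=e(\tau,\B)$.

Every such pair satisfies $X\subseteq N_r^{\A}(a)$. Sorting the pairs by the $r$-sphere around $a$ gives
\[
  e(\tau,\A)\ =\ \sum_{\rho}e_0(\tau,\rho)\cdot|\rho(\A)|,
\]
and likewise for $\B$. Here $\rho=(\cH',c')$ ranges over the isomorphism types of $r$-spheres, and $e_0(\tau,\rho)$ is the number of sets $X$ with $c'\in X\subseteq H'$ and $(\cH'[X],c')\cong\tau$. We have $e_0(\tau,\tau)=1$, and $e_0(\tau,\rho)=0$ if $\rho\not\cong\tau$ has at most as many elements as $\tau$. Thus a sphere $\tau$ of maximum size with $|\tau(\A)|\neq|\tau(\B)|$ would satisfy $e(\tau,\A)\neq e(\tau,\B)$. So there is no such sphere.
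\end{proof}

An \emph{$r$-splitting} of $\A$ is a pair $(W,\fF)$, consisting of a possibly empty set $W\subseteq A$ and a finite set $\fF$ of $r$-pieces, such that
\begin{enumerate}
\item[(S1)] every $r$-piece that embeds into a member of $\fF$ belongs to $\fF$, and
\item[(S2)] every copy in $\A$ of an $r$-piece outside $\fF$ is contained in $W$.
\end{enumerate}
We write $\cU_\fF$ for the disjoint union of all members of $\fF$. One-element structures are $r$-pieces, so $W$ and $\fF$ cannot both be empty.

\begin{lem}\label{lem:exchange}
Let $\fP\subseteq\fC_\nu$ be $r$-local and preserved under extensions on $\fC_\nu$. Let $\A\in\fP$, and let $(W,\fF)$ be an $r$-splitting of $\A$ with $\fF\subseteq\fC_\nu$. Then $\A[W]\sqcup k\cdot\cU_\fF\in\fP$ for all sufficiently large $k$.
\end{lem}

\begin{proof}
Order $\fF$ by the number of elements. The matrix $(\#(\cG,\cH))_{\cG,\cH\in\fF}$ is then triangular with all diagonal entries equal to $1$, so it is invertible over the integers. Hence there are integers $c_\cH$, for $\cH\in\fF$, such that
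\begin{equation}\label{eq:linear}
  \#(\cG,\A)-\#(\cG,\A[W])\ =\ \sum_{\cH\in\fF}c_\cH\cdot\#(\cG,\cH)
\end{equation}
for all $\cG\in\fF$. For an $r$-piece $\cG\notin\fF$, the left side of \eqref{eq:linear} is $0$ by (S2), and the right side is $0$ by (S1). So \eqref{eq:linear} holds for all $r$-pieces $\cG$.

Let $k\geq1$ be at least as large as every $c_\cH$. By \eqref{eq:additive}, \eqref{eq:linear}, and Lemma~\ref{lem:counts},
\[
  \A\ \sqcup\ \bigsqcup_{\cH\in\fF}(k-c_\cH)\cdot\cH
  \quad\hanf_r\quad
  \A[W]\ \sqcup\ k\cdot\cU_\fF .
\]
Both structures belong to $\fC_\nu$. The left one extends $\A$ and therefore lies in $\fP$. By locality, so does the right one.
\end{proof}

For extensions, we will find a splitting in which $W$ is small and the new model embeds into the old one. For homomorphisms, we will take $W=\emptyset$. Both algorithms eliminate counting quantifiers by means of the following standard fact on symmetric Boolean functions (cf.\ \cite[Chapter~3]{Weg87}).

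\begin{lem}\label{lem:symmetric}
Given $Q\subseteq\NN$ and $n\geq1$, one can construct in time $(n{+}1)^{O(1)}$ a propositional formula $\pi_{Q,n}(X_1,\ldots,X_n)$ that holds iff the number of true variables lies in $Q$.
\end{lem}

\begin{proof}
A carry-save adder replaces three binary numbers by two with the same sum, and it has constant depth. Hence a circuit of fan-in $2$ and depth $O(\log(n{+}1))$ reduces the $n$ input bits to two numbers of $O(\log(n{+}1))$ bits with the same sum. Each of its output bits unfolds into a formula of polynomial size. A disjunctive normal form of polynomial size in these bits tests whether the sum lies in $Q\cap[0,n]$.
\end{proof}

\subsection{Preservation under extensions: Proof of Theorem~\ref{thm:ep}}

The main step is the following bound on minimal models.

\begin{thm}\label{thm:minimal}
Let $\phi$ be an $\FOQ(\sigma)$-sentence with offset $n_0$ and quantifier rank $q$ that is preserved under extensions on $\fC_\nu$, and let $s:=S_\nu(3^q,\size{\sigma})$. Then the number of elements of each $\fC_\nu$-minimal model of $\phi$ is at most
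\[
  N\ :=\ 2\,(q+n_0)\cdot s^3\cdot\nu(s^2).
\]
\end{thm}

The proof uses two lemmas. The first provides the splitting.

\begin{lem}\label{lem:splitting}
Let $r,p\geq1$ and $s:=S_\nu(r,\size{\sigma})$. Every $\nu$-bounded structure $\A$ has an $r$-splitting $(W,\fF)$ such that $\A[W]\sqcup p\cdot\cU_\fF$ embeds into $\A$ and has at most $2p\cdot s^3\cdot\nu(s^2)$ elements.
\end{lem}

\begin{proof}
For $W\subseteq A$, let $\fO(W)$ be the set of $r$-pieces that have a copy in $\A$ not contained in $W$. Let $\fF(W)$ be the set of $r$-pieces that embed into a member of $\fO(W)$. Then $(W,\fF(W))$ is an $r$-splitting. The set $\fF(W)$ has at most $s$ members, each with at most $\nu(r)\leq s$ elements. So $p\cdot\cU_{\fF(W)}$ has at most $ps^2$ elements.

We construct sets $\emptyset=W_0\subseteq W_1\subseteq\cdots$ in rounds. In round $i$, we go through a list that contains every member of $\fF(W_i)$ exactly $p$ times. For each entry we try to choose a copy in $\A$ that has distance at least $2$ from $W_i$ and from all copies chosen earlier in this round. If this succeeds for all entries, then $\A[W_i]\sqcup p\cdot\cU_{\fF(W_i)}$ embeds into $\A$, and we stop.

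Otherwise, let $\cG$ be the first entry for which no copy can be chosen, and let $Z_i$ be the union of the copies chosen so far in this round. Then $|Z_i|\leq ps^2$, and every copy of $\cG$ meets $N_1^{\A}(W_i\cup Z_i)$. We put
\[
  W_{i+1}\ :=\ N_{2r+1}^{\A}(W_i\cup Z_i).
\]
The piece $\cG$ embeds into some $\cH\in\fO(W_i)$. Every copy $X$ of $\cH$ contains a copy of $\cG$ and hence meets $N_1^{\A}(W_i\cup Z_i)$. Since the elements of $X$ have pairwise distance at most $2r$, we get $X\subseteq W_{i+1}$. Thus $\cH\notin\fO(W_{i+1})$, and $\fO(W_{i+1})$ is a proper subset of $\fO(W_i)$.

We have $|\fO(W_0)|\leq s$, and a round with $\fO(W_i)=\emptyset$ succeeds trivially. So the construction stops in some round $i\leq s$. By induction, $W_i\subseteq N^{\A}_{(2r+1)i}(Z_0\cup\cdots\cup Z_{i-1})$. Since $2r+1\leq s$, this gives $|W_i|\leq s\cdot ps^2\cdot\nu(s^2)$. Hence $(W_i,\fF(W_i))$ is as required.
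\end{proof}

The number $k$ in Lemma~\ref{lem:exchange} may be very large. The second lemma, a routine composition argument, allows us to decrease it.

\begin{lem}\label{lem:periodic}
Let $\psi(\ov x)$ be a formula of quantifier rank at most $q$ all of whose quantifiers have offset $n_0$ and period $m$. Let $k,k'\geq q+n_0$ with $k\equiv k'\pmod m$. Then, for all structures $\B$ and $\cU$, not both empty, and all tuples $\ov b$ in $B$,
\[
  \B\sqcup k\cdot\cU\models\psi[\ov b]
  \qquad\text{iff}\qquad
  \B\sqcup k'\cdot\cU\models\psi[\ov b].
\]
\end{lem}

\begin{proof}
We use induction on $\psi$. Atoms and Boolean connectives are immediate. For $\psi=Qy\,\psi'(\ov x,y)$, we count the witnesses $y$ in the two structures. By the induction hypothesis, the same elements of $B$ are witnesses in both. Let $c$ be their number. Next, apply the induction hypothesis with $\B\sqcup\cU$, $k-1$, $k'-1$, and $q-1$ in place of $\B$, $k$, $k'$, and $q$. It shows that the first summand $\cU$ contains the same number $e$ of witnesses in both structures. Permuting the summands $\cU$ is an automorphism that fixes $\ov b$, so each of them contains $e$ witnesses.

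The total numbers of witnesses are thus $c+ke$ and $c+k'e$. If $e=0$, they are equal. Otherwise they are at least $n_0$ and congruent modulo $m$. In either case, both or neither belong to $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
Let $\A$ be a $\fC_\nu$-minimal model of $\phi$, and let $m$ be a common period of the quantifiers of $\phi$. Apply Lemma~\ref{lem:splitting} with $r:=3^q$ and $p:=q+n_0$. We obtain an $r$-splitting $(W,\fF)$ such that $\A':=\A[W]\sqcup p\cdot\cU_\fF$ embeds into $\A$ and has at most $N$ elements. In particular, $\fF\subseteq\fC_\nu$.

By Theorem~\ref{thm:hanf}, the class of models of $\phi$ in $\fC_\nu$ is $r$-local. So Lemma~\ref{lem:exchange} yields a $k\geq p$ with $k\equiv p\pmod m$ and $\A[W]\sqcup k\cdot\cU_\fF\models\phi$. By Lemma~\ref{lem:periodic}, $\A'\models\phi$. As $\A$ is minimal, $|A|=|A'|\leq N$.
\end{proof}

The step from minimal models to an existential sentence is as in \cite{DGKS07,HHS15}, except that Lemma~\ref{lem:symmetric} removes the dependence on the modulus.

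\begin{proof}[Proof of Theorem~\ref{thm:ep}]
Compute the number $N$ of Theorem~\ref{thm:minimal}, and take new variables $y_1,\ldots,y_N$. For $n\in[1,N]$, let $\phi_n(y_1,\ldots,y_n)$ be the quantifier-free formula obtained from $\phi$ by replacing, from the inside out, every subformula $Qx\,\chi(x)$ by $\pi_{Q,n}(\chi(y_1),\ldots,\chi(y_n))$. By induction, pairwise distinct elements $a_1,\ldots,a_n$ of a structure $\A$ satisfy $\phi_n$ iff $\A[\{a_1,\ldots,a_n\}]\models\phi$. The algorithm outputs
\[
  \psi\ :=\ \exists y_1\cdots\exists y_N\ \bigvee_{n=1}^{N}\Bigl(\phi_n\ \wedge\bigwedge_{1\leq i<j\leq n}\neg\,y_i{=}y_j\Bigr).
\]
This sentence says that some induced substructure with at most $N$ elements satisfies $\phi$. Suppose that $\phi$ is preserved under extensions on $\fC_\nu$. Then $\psi$ implies $\phi$ on $\fC_\nu$. Conversely, every model of $\phi$ in $\fC_\nu$ extends a $\fC_\nu$-minimal one, and so it satisfies $\psi$ by Theorem~\ref{thm:minimal}.

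Each level of quantifiers multiplies the size by $N^{O(1)}$, so the construction takes time $\size{\phi}^{O(1)}\cdot N^{O(q)}$. Finally, $q+n_0\leq n_0s$ and $s^2\leq\nu(s^2)$ give $N\leq2n_0\cdot\nu(s^2)^3$.
\end{proof}

\subsection{Preservation under homomorphisms: Proof of Theorem~\ref{thm:hp}}

Given a list $\cH_1,\ldots,\cH_\ell$ of $\sigma$-structures, let $\hom(\A)\in\{0,1\}^\ell$ be the vector whose $i$-th entry is $1$ iff there is a homomorphism from $\cH_i$ to $\A$. For a non-zero $b\in\{0,1\}^\ell$, let $\cU_b$ be the disjoint union of the $\cH_i$ with $b_i=1$. Vectors are ordered componentwise.

\begin{thm}\label{thm:monotone}
Let $\fP\subseteq\fC_\nu$ be $r$-local and preserved under homomorphisms on $\fC_\nu$. Let $\cH_1,\ldots,\cH_\ell$ list the $r$-pieces in $\fC_\nu$, with repetitions allowed. Define $f\colon\{0,1\}^\ell\to\{0,1\}$ by
\[
  f(b)=1\qquad\text{iff}\qquad b\text{ is non-zero and }\cU_b\in\fP.
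\]
Then $f$ is monotone, and a structure $\A\in\fC_\nu$ belongs to $\fP$ iff $f(\hom(\A))=1$.
\end{thm}

\begin{proof}
All $\cU_b$ lie in $\fC_\nu$, and $\fP$ is preserved under extensions on $\fC_\nu$. So $f$ is monotone. If $f(\hom(\A))=1$, then $\cU_{\hom(\A)}\in\fP$. This structure has a homomorphism to $\A$, and hence $\A\in\fP$.

Conversely, let $\A\in\fP$, and let $\fF$ be the set of $r$-pieces that embed into $\A$. Then $(\emptyset,\fF)$ is an $r$-splitting of $\A$. By Lemma~\ref{lem:exchange}, $k\cdot\cU_\fF\in\fP$ for some $k\geq1$. Every member of $\fF$ is a summand of $\cU_{\hom(\A)}$, so $k\cdot\cU_\fF$ has a homomorphism to $\cU_{\hom(\A)}$. Thus $f(\hom(\A))=1$.
\end{proof}

Writing $f$ in disjunctive normal form could cost a further exponential. We will instead describe $f$ by a short formula \emph{with} negations. The next lemma removes them. As in \cite{GS12,GKK14}, the sentence guesses truth values. Here they are represented by two tuples, and a guard ensures that the answer is correct even if the two tuples coincide.

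\begin{lem}\label{lem:positive}
Let $\cH_1,\ldots,\cH_\ell$ be $\sigma$-structures, and let $\beta(X_1,\ldots,X_\ell)$ be a propositional formula that defines a function $f$. In time polynomial in $\size{\beta}$, in the total size of the $\cH_i$, and in $2^{\size{\sigma}}$, one can construct an existential-positive $\FO(\sigma)$-sentence $\psi$ with the following property. If $f$ is monotone, then for all $\sigma$-structures $\A$,
\[
  \A\models\psi\qquad\text{iff}\qquad f(\hom(\A))=1.
\]
\end{lem}

\begin{proof}
For $\rho\subseteq\sigma$, define $b^\rho\in\{0,1\}^\ell$ by letting $b^\rho_i=1$ iff $R^{\cH_i}=\emptyset$ for all $R\in\sigma\setminus\rho$. Call $\rho$ \emph{good} if $f(b^\rho)=1$. If no set is good, then $f(1,\ldots,1)=f(b^\sigma)=0$, and we output \textit{false}. So assume that there is a good set.

Let $n:=\size{\sigma}$. Divide a tuple $\ov z=(z_1,\ldots,z_n)$ of variables into disjoint blocks $\ov z_R$ of length $\ar(R)$, one for each $R\in\sigma$. Reading empty conjunctions as $z_1{=}z_1$, we define the guard
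\[
  \gamma(\ov z)\ :=\ \bigvee_{\rho\text{ good}}\ \bigwedge_{R\in\rho}R(\ov z_R).
\]
For $j\in[1,\ell]$, let $\ov x_j$ be a tuple of new variables, one for each element of $\cH_j$, and let $\theta_j(\ov x_j)$ be the conjunction of the relational atoms true in $\cH_j$. The satisfying assignments of $\theta_j$ in $\A$ are the homomorphisms from $\cH_j$ to $\A$.

By introducing a variable for each subformula of $\beta$, we compute a formula $\beta'(X_1,\ldots,X_{\ell'})$ in conjunctive normal form, with $\ell'\geq\ell$, such that $f(b)=1$ iff $b$ extends to a satisfying assignment of $\beta'$. For $j\in[1,\ell']$, take new variables $\ov y_j=(y_{j,1},\ldots,y_{j,n})$ and put
\[
  \lambda_j^0\ :=\ \bigwedge_{i=1}^n y_{j,i}{=}z_i,
  \qquad\qquad
  \lambda_j^1\ :=\ \theta_j(\ov x_j)\ \wedge\ \bigwedge_{i=1}^n y_{j,i}{=}z_1,
\]
where $\theta_j$ is omitted for $j>\ell$. Let $\beta^*$ result from $\beta'$ by replacing each negative literal $\neg X_j$ by $\lambda_j^0$ and each positive literal $X_j$ by $\lambda_j^1$. We let $\psi$ be the existential closure of $\gamma\wedge\beta^*$. It is existential-positive and can be built within the stated time. Now let $f$ be monotone.

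\smallskip
\emph{Suppose that $f(\hom(\A))=1$.} For $\rho:=\{R\in\sigma:R^{\A}\neq\emptyset\}$ we have $\hom(\A)\leq b^\rho$. So $\rho$ is good, and we can choose values for $\ov z$ that satisfy $\gamma$. Extend $\hom(\A)$ to a satisfying assignment $\alpha$ of $\beta'$. If $\alpha(X_j)=0$, give $\ov y_j$ the value of $\ov z$. If $\alpha(X_j)=1$, give it the value of $(z_1,\ldots,z_1)$ and, in case $j\leq\ell$, interpret $\ov x_j$ by a homomorphism from $\cH_j$ to $\A$. Then the replacement of every literal that is true under $\alpha$ holds. Hence $\beta^*$ holds, and $\A\models\psi$.

\smallskip
\emph{Suppose that $\A\models\psi$.} Fix values of the variables that satisfy $\gamma\wedge\beta^*$, and a good set $\rho$ whose disjunct in $\gamma$ is satisfied.

\emph{Case 1:} All $z_i$ have the same value $a$. Then $(a,\ldots,a)\in R^{\A}$ for all $R\in\rho$. So the constant map with value $a$ is a homomorphism from $\cH_i$ to $\A$ whenever $b_i^\rho=1$. Thus $b^\rho\leq\hom(\A)$, and $f(\hom(\A))=1$.

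\emph{Case 2:} Otherwise, $\lambda_j^0$ and $\lambda_j^1$ cannot both hold. Let $\alpha(X_j):=1$ iff $\lambda_j^1$ holds. Then every literal whose replacement holds is true under $\alpha$, so $\alpha$ satisfies $\beta'$. The restriction $b$ of $\alpha$ to $X_1,\ldots,X_\ell$ therefore has $f(b)=1$. The conjuncts $\theta_j$ ensure that $b\leq\hom(\A)$. Again, $f(\hom(\A))=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hp}]
Let $r:=3^q$. The algorithm has three steps.

(1) It enumerates the at most $s$ structures with universe $[1,n]$ for $n\leq\nu(r)$, and it keeps the $r$-pieces $\cH_1,\ldots,\cH_\ell$ among them that belong to $\fC_\nu$. This takes time $s^{O(1)}+s\cdot t(\nu(r)^{O(\size{\sigma})})$. No other step uses the decidability of $\fC_\nu$.

(2) Let $\cU:=\cH_1\sqcup\cdots\sqcup\cH_\ell$, with elements $u_1,\ldots,u_M$, where $M\leq s^2$. Let $i(u)$ be the index of the summand that contains $u$. For subformulas $\chi(\ov x)$ of $\phi$ and tuples $\ov a$ in $U$, define propositional formulas $\langle\chi,\ov a\rangle$ recursively. For an atom $\chi$, take its truth value in $\cU$. Boolean connectives are kept. For $\chi=Qy\,\chi'(\ov x,y)$, let
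\[
  \langle\chi,\ov a\rangle\ :=\ \pi_{Q,M}\bigl(X_{i(u_1)}\wedge\langle\chi',\ov au_1\rangle,\ \ldots,\ X_{i(u_M)}\wedge\langle\chi',\ov au_M\rangle\bigr).
\]
By induction, for non-zero $b\in\{0,1\}^\ell$ and $\ov a$ in $\cU_b$, the formula $\langle\chi,\ov a\rangle$ is true under $b$ iff $\cU_b\models\chi[\ov a]$. The algorithm computes $\beta:=\langle\phi,()\rangle\wedge\bigvee_{i=1}^\ell X_i$ in time $\size{\phi}^{O(1)}\cdot s^{O(q)}$.

(3) It applies Lemma~\ref{lem:positive} to $\cH_1,\ldots,\cH_\ell$ and $\beta$, and it outputs the resulting sentence $\psi$. Since $2^{\size{\sigma}}\leq s$, this also takes time $\size{\phi}^{O(1)}\cdot s^{O(q)}$.

Suppose that $\phi$ is preserved under homomorphisms on $\fC_\nu$. By Theorem~\ref{thm:hanf}, Theorem~\ref{thm:monotone} applies to the class of its models in $\fC_\nu$, and $\beta$ defines the monotone function $f$ of that theorem. Hence $\psi$ and $\phi$ are $\fC_\nu$-equivalent.
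\end{proof}

\subsection{Hanf-local properties: Proof of Theorem~\ref{thm:local}}

Let $\fP$ be $r$-local on $\fC_\nu$. For homomorphisms, the assertion follows from Theorem~\ref{thm:monotone} and Lemma~\ref{lem:positive}, applied to any formula that defines $f$.

Let $\fP$ be preserved under extensions on $\fC_\nu$. It suffices to show that $\fP$ has finitely many minimal members up to isomorphism, since an existential sentence can then say that one of them embeds. Assume that $\A_1,\A_2,\ldots$ are minimal members of strictly increasing size. There are only finitely many $r$-pieces in $\fC_\nu$. By passing to a subsequence, we may therefore assume that for each $r$-piece $\cH$ the sequence $\#(\cH,\A_i)$ is constant or tends to infinity. Let $\fF\subseteq\fC_\nu$ be the set of pieces of the second kind.

A copy of an $r$-piece that contains an element $a$ is a subset of $N_{2r}^{\A_i}(a)$. So each element lies in at most $c:=2^{\nu(2r)}$ such copies. If an $r$-piece $\cG$ embeds into $\cH\in\fF$, it follows that $\#(\cG,\A_i)\geq\#(\cH,\A_i)/c$, and hence $\cG\in\fF$. Thus $\fF$ satisfies (S1).

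Let $W_i$ be the union of all copies in $\A_i$ of $r$-pieces outside $\fF$. Then $(W_i,\fF)$ is an $r$-splitting of $\A_i$, and the sizes $|W_i|$ are bounded. Passing to a subsequence once more, we may assume that all $\A_i[W_i]$ are isomorphic to one, possibly empty, structure $\B$. Lemma~\ref{lem:exchange}, applied to $\A_1$, gives a $k\geq1$ with $\A':=\B\sqcup k\cdot\cU_\fF\in\fP$.

Choose $i$ so large that $|A_i|>|A'|$ and $\#(\cH,\A_i)>c\cdot\nu(1)\cdot|A'|$ for all $\cH\in\fF$. For every set $Y\subseteq A_i$ with $|Y|\leq|A'|$, each $\cH\in\fF$ then has a copy that avoids $N_1^{\A_i}(Y)$. Starting from $W_i$, we can thus choose $k$ copies of each member of $\fF$, one after another, each at distance at least $2$ from everything chosen before. So $\A'$ embeds into $\A_i$, which contradicts the minimality of $\A_i$.\qed

\section{Lower bounds}\label{sec:lower}

We now show that the bounds in Table~\ref{tab} are optimal, already for $\FO$. Throughout this section, $\sigma:=\{S_0,S_1,E,V_0,V_1\}$, where $S_0,S_1,E$ are binary and $V_0,V_1$ are unary. Subsection~\ref{sec:encoding} provides an encoding of large numbers, and Subsection~\ref{sec:bounds} contains the lower bounds.

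\subsection{Encoding numbers}\label{sec:encoding}

Representing numbers by labelled paths or trees that short formulas can compare is a well-established technique (cf.\ \cite{FG04,DGKS07,HHS15}). We need a variant that behaves well under homomorphisms between arbitrary $\sigma$-structures.

Fix a branching degree $g\in\{1,2\}$ and a number $h\geq1$. Let $\Gamma:=[0,g{-}1]$ and $D:=2^h$, and let $\Omega$ be the set of words over $\Gamma$ of length at most $D$. We order $\Gamma^*$ lexicographically: $w\prec w'$ if $w$ is a proper prefix of $w'$, or if $w=u0v$ and $w'=u1v'$ for some words $u,v,v'$. Put
\[
  L\ :=\ 2^{|\Omega|-1}\qquad\text{and}\qquad K\ :=\ 2L-1.
\]
We have $|\Omega|-1=D$ for $g=1$, and $|\Omega|-1\geq2^D$ for $g=2$. Hence
\begin{equation}\label{eq:L}
  K\ \geq\ L\ \geq\ T(g{+}1,h).
\end{equation}
We write the numbers in $[0,K]$ in binary, with the digits indexed by $(\Omega,\prec)$, most significant digit first.

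For $w=w_1\cdots w_n\in\Gamma^*$, write $a\walk{w}b$ if there are elements $a=a_0,a_1,\ldots,a_n=b$ with $(a_{i-1},a_i)\in S_{w_i}^{\A}$ for all $i\in[1,n]$. If $w\in\Omega$, we then say that $b$ has \emph{address $w$ below $a$}.

For $n\geq1$, the following formula $\same_n(x,y,x',y')$ says that $x\walk{w}y$ and $x'\walk{w}y'$ for some word $w\in\Gamma^*$ of length at most $n$. It uses the usual doubling trick and has size $O(1+\log n)$.
\begin{align*}
  \same_1\ &:=\ (x{=}y\wedge x'{=}y')\ \vee\ \textstyle\bigvee_{i\in\Gamma}\bigl(S_i(x,y)\wedge S_i(x',y')\bigr),\\
  \same_{2n}\ &:=\ \exists z\exists z'\,\forall\ov u\,\bigl(\bigl(\ov u{=}(x,z,x',z')\vee\ov u{=}(z,y,z',y')\bigr)\to\same_n(\ov u)\bigr),\\
  \same_{2n+1}\ &:=\ \exists z\exists z'\,\bigl(\same_1(x,z,x',z')\wedge\same_{2n}(z,y,z',y')\bigr).
\end{align*}
Next, let $\before(x,y,y')$ be the formula
\begin{align*}
  \exists z\exists z'\exists v\exists v'\,\Bigl(&\same_D(x,z,x,z')\ \wedge\ \same_D(v',y',v',y')\ \wedge\\
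  &\Bigl(\bigl(z{=}y\wedge\textstyle\bigvee_{i\in\Gamma}S_i(z',v')\bigr)\ \vee\ \bigl(S_0(z,v)\wedge S_1(z',v')\wedge\same_D(v,y,v,y)\bigr)\Bigr)\Bigr),
\end{align*}
where the last disjunct is omitted for $g=1$. If $b$ and $b'$ have addresses $w\prec w'$ below $a$, then $\before(a,b,b')$ holds. Conversely, $\before(a,b,b')$ implies that $a\walk{w}b$ and $a\walk{w'}b'$ for some words $w\prec w'$ in $\Gamma^*$. Finally, let
\begin{align*}
  \clash\ :=\ \exists x\exists y\exists y'\,\Bigl(&\bigl(\before(x,y,y')\wedge\before(x,y',y)\bigr)\ \vee\\
  &\bigl(\same_D(x,y,x,y')\wedge V_0(y)\wedge V_1(y')\bigr)\Bigr).
\end{align*}
This sentence has size $O(h)$. A structure is \emph{clash-free} if it does not satisfy it. For every element $a$ of a clash-free structure $\A$, the following holds.
\begin{enumerate}
\item[(C1)] Each element $b$ has at most one address below $a$. Otherwise, $\before(a,b,b)$ would hold.
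\item[(C2)] Let $b,b'$ have addresses $w,w'$ below $a$. By (C1), $w=w'$ iff $\same_D(a,b,a,b')$ holds. If $w\neq w'$, then $w\prec w'$ iff $\before(a,b,b')$ holds, since $w'\prec w$ implies $\before(a,b',b)$.
\item[(C3)] An element of $V_0^{\A}$ and an element of $V_1^{\A}$ never have the same address below $a$.
\end{enumerate}
An element $a$ of a clash-free structure is a \emph{code} if, for every $w\in\Omega$, some element of $V_0^{\A}\cup V_1^{\A}$ has address $w$ below $a$. Its \emph{value} $\val(a)\in[0,K]$ is the number whose digit at $w$ is $c$ if this element lies in $V_c^{\A}$. By (C3), the value is well defined.

For $n\in[0,K]$, let $\cT_n$ be the tree with universe $\Omega$ in which $S_i$ consists of all pairs $(w,wi)$ in $\Omega^2$, the set $V_c$ consists of all $w$ at which $n$ has digit $c$, and $E$ is empty. It has degree at most $g+1$, and its root has degree $g$. A structure is \emph{standard} if it arises from a disjoint union of trees $\cT_n$ by adding new elements and $E$-edges only.

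\begin{lem}\label{lem:codes}\leavevmode
\begin{enumerate}
\item[(a)] If there is a homomorphism from $\A$ to a clash-free structure $\B$, then $\A$ is clash-free, and the homomorphism maps each code to a code of the same value.
\item[(b)] Standard structures are clash-free. Their codes are the roots of the trees $\cT_n$, and the root of $\cT_n$ has value $n$.
\item[(c)] On clash-free structures, $\FO(\sigma)$-formulas of size $O(h)$ can express that $x$ is a code and, for codes $x$ and $x'$, each of the statements
\begin{gather*}
  \val(x)=0,\qquad\val(x)=K,\qquad\val(x')\leq\val(x),\qquad\val(x')=\val(x)+1,\\
  \lfloor\val(x)/2\rfloor=0,\qquad\lfloor\val(x)/2\rfloor=L-1,\qquad\lfloor\val(x')/2\rfloor=\lfloor\val(x)/2\rfloor+1.
\end{gather*}
\end{enumerate}
\end{lem}

\begin{proof}
(a) Homomorphisms preserve $V_0$, $V_1$, and the relations $\walk{w}$. Hence they also preserve $\same_D$, $\before$, and $\clash$. Both assertions follow.

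(b) In a standard structure, any two elements $a,b$ satisfy $a\walk{w}b$ for at most one $w\in\Gamma^*$. Moreover, $b$ is determined by $a$ and $w$, and $V_0$ and $V_1$ are disjoint. So there is no clash. Only the roots have elements at addresses of length $D$ below them, and the root of $\cT_n$ is a code of value $n$ by definition.

(c) Write $V(z)$ for $V_0(z)\vee V_1(z)$, and consider the formula
\[
  V(x)\ \wedge\ \forall y\,\Bigl(\same_{D-1}(x,y,x,y)\to\bigwedge_{i\in\Gamma}\exists y'\exists z\,\bigl(\same_D(x,y,x,y')\wedge S_i(y',z)\wedge V(z)\bigr)\Bigr).
\]
By (C1), it says that $x$ satisfies $V$, and that whenever an address $w$ of length less than $D$ occurs below $x$, each $wi$ is the address of an element satisfying $V$. By induction on the length of addresses, this holds iff $x$ is a code.

Each of the other statements is a first-order property of the two binary strings. That is, it is expressed by a sentence, independent of $h$, over the ordered set $(\Omega,\prec)$ with two unary predicates for the digits. We translate this sentence by representing a position $w$ by any element with address $w$ below $x$. Quantifiers are restricted to the $y$ with $\same_D(x,y,x,y)$. Every position is represented because $x$ is a code, and by (C1) each such $y$ represents just one position. Equality and order of positions are expressed by (C2). The digit of $x'$ at the position represented by $y$ is $1$ iff $\exists z\,(\same_D(x,y,x',z)\wedge V_1(z))$ holds, and similarly for $x$. The translation contains a constant number of formulas of size $O(h)$.
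\end{proof}

\subsection{Lower bounds for preservation theorems}\label{sec:bounds}

In the next two theorems, preservation holds on \emph{all} finite structures, whereas equivalence is required only on forests. The bounds thus apply to every class that contains the forests in question, in particular to $\fC_d$.

\begin{thm}\label{thm:ep-lower}
There are $\FO(\sigma)$-sentences $\phi_h$ of size $O(h)$, for $h\geq1$, such that
\begin{enumerate}
\item $\phi_h$ is preserved under extensions on the class of all finite $\sigma$-structures, and
\item each existential sentence equivalent to $\phi_h$ on the forests of degree at most $3$ has at least
\[
  T(4,h)\ =\ 2^{2^{2^{2^h}}}
\]
quantifiers.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:hp-lower}
Let $d\in\{2,3\}$. There are $\FO(\sigma)$-sentences $\phi'_h$ of size $O(h)$, for $h\geq1$, such that
\begin{enumerate}
\item $\phi'_h$ is preserved under homomorphisms, and hence under extensions, on the class of all finite $\sigma$-structures,
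\item each existential sentence equivalent to $\phi'_h$ on the forests of degree at most $d$ has at least $T(d,h)$ quantifiers, and
\item each union of conjunctive queries equivalent to $\phi'_h$ on these forests has at least $T(d{+}1,h)$ disjuncts.
\end{enumerate}
\end{thm}

For $d=3$, items (1) and (2) of Theorem~\ref{thm:hp-lower} are a variant of the lower bound in \cite[Section~5.2]{HHS15}, where preservation is established on a class of ordered binary forests. As there, we use that an existential sentence with $n$ quantifiers that holds in $\A$ also holds in an induced substructure with at most $n$ elements.

To gain the fourth exponential in Theorem~\ref{thm:ep-lower}, we use the values $0,\ldots,K$ to number the \emph{levels} of a complete binary tree. The obvious requirement that every node of level less than $K$ has two children is not preserved under extensions, because an extension may add childless nodes. However, such a node lies outside the tree, and so it has an ancestor, possibly itself, that lacks a parent. We therefore excuse a missing child whenever a parent is missing on the same or an earlier level. Deleting nodes from the complete tree does not provide this excuse, since the first missing child then occurs before the first missing parent.

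\begin{proof}[Proof of Theorem~\ref{thm:ep-lower}]
Let $g:=2$. In a clash-free structure, we call $\val(a)$ the \emph{level} of a code $a$. A code $b$ is a \emph{child} of a code $a$, and $a$ is a \emph{parent} of $b$, if $\val(b)=\val(a)+1$ and
\[
  \exists u\exists v\exists u'\,\bigl(E(u,a)\wedge E(u,v)\wedge E(v,u')\wedge E(u',b)\bigr).
\]
The intermediate elements serve only to keep the degree at $3$. A code is \emph{deficient} if its level is less than $K$ and it has fewer than two children. It is an \emph{orphan} if its level is positive and it has no parent. The structure is \emph{crowded} if it has two codes of level $0$, or a code with at least three children, or a code with at least two parents.

Let $\phi_h$ be the disjunction of $\clash$ and of sentences that express, on clash-free structures, the following two conditions:
\begin{enumerate}
\item[(i)] the structure is crowded;
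\item[(ii)] there is a code of level $0$, and for every deficient code $a$ there is an orphan $b$ with $\val(b)\leq\val(a)$.
\end{enumerate}
By Lemma~\ref{lem:codes}(c), $\phi_h$ can be chosen of size $O(h)$.

Call $\A$ \emph{regular} if it is clash-free, is not crowded, and has a code of level $0$. This code is then unique, and we call it the \emph{root}. Its descendants, including the root itself, form a tree with at most $2^i$ nodes on level $i$. Let $j(\A)$ be the largest $j\in[0,K]$ such that the root has $2^j$ descendants on level $j$. The root then has $2^i$ descendants on each level $i\leq j(\A)$, and no descendant of level less than $j(\A)$ is deficient. Let $n_i(\A)$ be the number of all codes of level $i$.

\begin{clm}\label{clm:char}
A regular structure $\A$ satisfies $\phi_h$ iff $j(\A)=K$ or $n_i(\A)>2^i$ for some $i\leq j(\A)$.
\end{clm}

\noindent\emph{Proof of Claim~\ref{clm:char}.}
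Let $j:=j(\A)$. Suppose that $\A\models\phi_h$, so that (ii) holds, and that $j<K$. The root has fewer than $2^{j+1}$ descendants on level $j+1$, and distinct codes have no common child. So some descendant on level $j$ is deficient. By (ii), there is an orphan on a level $i\leq j$. An orphan is not a descendant of the root, and hence $n_i(\A)>2^i$.

For the converse, note that if a code $c$ is not a descendant of the root, then following parents from $c$ ends in an orphan of level at most $\val(c)$. Now assume the condition of the claim, and let $a$ be deficient. If $a$ is not a descendant of the root, take $c:=a$. Otherwise, $j\leq\val(a)<K$. So $n_i(\A)>2^i$ for some $i\leq j$, and we take for $c$ a code of level $i$ that is not a descendant of the root. In both cases we obtain an orphan of level at most $\val(a)$. Thus (ii) holds.

\begin{clm}\label{clm:pres}
$\phi_h$ is preserved under extensions on the class of all finite $\sigma$-structures.
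\end{clm}

\noindent\emph{Proof of Claim~\ref{clm:pres}.}
Let $\B$ extend a model $\A$ of $\phi_h$. We may assume that $\B$ is clash-free and not crowded. By Lemma~\ref{lem:codes}(a), $\A$ is clash-free, and its codes are codes of $\B$ with the same levels. A child of $a$ in $\A$ is also a child of $a$ in $\B$. Hence $\A$ is not crowded either, and it satisfies (ii). So $\A$ and $\B$ are regular with the same root. Furthermore, $j(\B)\geq j(\A)$, and $n_i(\B)\geq n_i(\A)$ for all $i$. By Claim~\ref{clm:char}, $\B\models\phi_h$.

\medskip
It remains to prove (2). For each word $p\in\{0,1\}^*$ of length at most $K$, take a separate tree isomorphic to $\cT_{|p|}$, with root $a_p$, and two new elements $u_p$ and $v_p$. Add the $E$-edges $(u_p,a_p)$ and $(u_p,v_p)$ and, if $|p|<K$, the $E$-edges $(v_p,u_{p0})$ and $(v_p,u_{p1})$. The resulting structure $\A$ is standard, and it is a tree of degree $3$. By Lemma~\ref{lem:codes}(b), its codes are the $a_p$, and $a_p$ has level $|p|$. For $|p|<K$, the children of $a_p$ are $a_{p0}$ and $a_{p1}$. So $\A$ is regular, $j(\A)=K$, and $n_i(\A)=2^i$ for all $i\in[0,K]$. In particular, $\A\models\phi_h$.

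Let $\B$ be an induced substructure of $\A$ that satisfies $\phi_h$. As in the proof of Claim~\ref{clm:pres}, $\B$ is regular and $n_i(\B)\leq n_i(\A)=2^i$ for all $i$. Claim~\ref{clm:char} now forces $j(\B)=K$, so that $|B|\geq2^K$. All induced substructures of $\A$ are forests of degree at most $3$. Therefore an existential sentence as in (2) has at least $2^K$ quantifiers, and $2^K\geq T(4,h)$ by \eqref{eq:L}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hp-lower}]
Let $g:=d-1$. Call $\lfloor\val(a)/2\rfloor\in[0,L{-}1]$ the \emph{index} of a code $a$. Let $\phi'_h$ be the disjunction of $\clash$ and of a sentence saying that some code has index $0$, and that for every code of index $i\neq L-1$ there is a code of index $i+1$. By Lemma~\ref{lem:codes}(c), it has size $O(h)$. A clash-free structure satisfies $\phi'_h$ iff every number in $[0,L{-}1]$ is the index of a code. So (1) follows from Lemma~\ref{lem:codes}(a).

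For $e=(e_0,\ldots,e_{L-1})\in\{0,1\}^L$, let
\[
  \A_e\ :=\ \bigsqcup_{i=0}^{L-1}\cT_{2i+e_i}.
\]
This is a standard structure, a forest of degree at most $d$, and a model of $\phi'_h$. Its induced substructures are clash-free, so those that satisfy $\phi'_h$ have at least $L$ elements. By \eqref{eq:L}, $L\geq T(d,h)$. This proves (2).

For (3), let $\psi$ be a union of conjunctive queries that is equivalent to $\phi'_h$ on the forests of degree at most $d$, and assume that it has fewer than $2^L$ disjuncts. Then one disjunct holds in two structures $\A_e$ and $\A_{e'}$, where $e_i\neq e'_i$ for some $i$. Pairing the witnesses shows that it also holds in their direct product $\B$.

In $\B$, every element has at most $g$ outgoing edges and at most one incoming edge, and each edge increases the depth of the first coordinate. Hence $\B$ is a forest of degree at most $d$, and so $\B\models\phi'_h$. Both projections are homomorphisms. By Lemma~\ref{lem:codes}(a), $\B$ is clash-free, and so it has a code of index $i$. The value of this code is the value of a code both in $\A_e$ and in $\A_{e'}$. Thus $2i+e_i=2i+e'_i$, a contradiction. Therefore $\psi$ has at least $2^L\geq T(d{+}1,h)$ disjuncts.
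\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Fix $d\geq3$ and the signature of Section~\ref{sec:lower}. For $\FO$- or $\FOMOD_m$-sentences of size $n$, the worst-case cost of the two preservation theorems on $\fC_d$, measured either as running time or as size of the output, is now known:
\begin{itemize}
\item $T(4,\Theta(n))$ for the translation of sentences preserved under extensions into existential sentences, and
\item $T(3,\Theta(n))$ for the translation of sentences preserved under homomorphisms into existential-positive sentences.
\end{itemize}
On $\fC_2$, both costs are $T(2,\Theta(n))$. The upper bounds on the size hold for every fixed signature and every admissible subclass of $\fC_d$. By the counterexamples in \cite[Section~3.5]{HHS15}, neither of the two closure conditions can be dropped.

The sentences of Lemma~\ref{lem:positive} use equality atoms to store truth values. We do not know whether 3-fold exponential size can also be achieved by existential-positive sentences without equality. Also, our proof of Theorem~\ref{thm:local} gives no bound in the case of extensions. It would be interesting to find such bounds for natural quantifiers that are not ultimately periodic, such as the set of squares or the set of primes.

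\end{document}
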